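\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\pa{\partial}
\newcommand\Cinf{{\mathcal C}^{\infty}}
\newcommand\dCinf{\dot{\mathcal C}^{\infty}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dv{\operatorname{div}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cO{{\mathcal O}}
\newcommand\hh{{\mathsf h}}
\newcommand\jj{{\mathsf j}}
\newcommand\ww{{\mathsf w}}
\newcommand\bb{{\mathsf b}}
\newcommand\mm{{\mathsf m}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Main Results}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
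\numberwithin{equation}{section}

\begin{document}
\title[Inverse scattering at one energy]{Inverse scattering at one energy for scattering metrics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact oriented surface with connected boundary, carrying a scattering metric $g$ in the sense of Melrose, and let $V\in x^2\Cinf(X)$ be real. Near the boundary, $g$ is asymptotic to a flat cone of some angle $L$. We show that if $L>2\pi$ and $L/\pi$ is irrational, then the scattering matrix of $\Delta+V$ at one energy determines $X$, $g$ and $V$, up to the conformal invariance of the equation. In particular, the scattering matrix of the Laplacian at one energy determines the surface up to isometry. No assumption is made on the genus, on trapping, or on analyticity or exponential decay. For rapidly decreasing perturbations of the cone the result holds for every $L>2\pi$. This is in contrast to the Euclidean angle $L=2\pi$, where Grinevich and Novikov found transparent Schwartz potentials.

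The proof rests on limiting Carleman weights for the Helmholtz operator which grow only logarithmically. We construct these whenever $L>2\pi$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the inverse problem at a fixed energy for scattering metrics. Recall from \cite{Me} that a scattering metric on a compact manifold with boundary $X$ is a Riemannian metric in the interior which near $\pa X$ has the form
\[
g=\frac{dx^2}{x^4}+\frac{h'}{x^2}.
\]
Here $x$ is a boundary defining function, and $h'$ is a smooth symmetric 2-cotensor whose restriction $h$ to $\pa X$ is a metric. By a \emph{scattering surface} we mean a connected oriented surface with connected boundary, equipped with such $x$ and $g$. Let $L$ be the length of $(\pa X,h)$, let $y\in\RR/L\ZZ$ be arclength, and put $r=1/x$. Then $g$ is asymptotic to
\[
g_0=dr^2+r^2dy^2,
\]
the flat cone of angle $L$. The Euclidean plane has $L=2\pi$.

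Let $H=\Delta+V$, where $\Delta$ is the positive Laplacian and $V\in x^2\Cinf(X)$ is real. Melrose \cite{Me} showed that for $\lambda>0$ and $a\in\Cinf(\pa X)$ there is exactly one solution of $(H-\lambda^2)u=0$ with
\begin{equation}\label{eq:exp}
u=e^{-i\lambda/x}x^{1/2}v_-+e^{i\lambda/x}x^{1/2}v_+,\qquad v_\pm\in\Cinf(X),\quad v_-|_{\pa X}=a.
\end{equation}
The Poisson operator and the scattering matrix are defined by $P(\lambda)a=u$ and $S(\lambda)a=v_+|_{\pa X}$. The direct problem at a fixed energy is well understood. Melrose and Zworski \cite{MZ} described the kernels of $P(\lambda)$ and $S(\lambda)$, and Hassell and Vasy \cite{HV} described those of the spectral projection and the resolvent. The Legendrian structure of these kernels is governed by the geodesic flow on $\pa X$. The inverse problem asks how much of the interior can be recovered from $S(\lambda)$.

Two kinds of answer are known. The first comes from the singularities of $S(\lambda)$. Joshi and S\'a Barreto \cite{JS1,JS2} used them to recover, for suitable boundaries, the Taylor series of the potential or the metric at $\pa X$. Terms which vanish to infinite order are invisible to this method, and \cite{JS2} asks whether transparent metrics exist. The second kind of answer uses exponentially growing solutions, and so requires the unknown part to decay exponentially. In $\RR^n$, $n\ge3$, such results are due to Novikov \cite{No}; see also \cite{UV,WY}. In dimension two, following Bukhgeim \cite{Bu}, Guillarmou, Salo and Tzou \cite{GST} determined superexponentially decaying potentials on certain known surfaces with Euclidean ends. In the plane the gap between the two kinds of result cannot be closed: Grinevich and Novikov \cite{GN} constructed nonzero real Schwartz potentials on $\RR^2$ whose scattering matrix at a given energy is that of $V=0$.

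We show that the gap does close as soon as the cone is wider than the plane. The following combines Theorems~\ref{thm:flat} and~\ref{thm:irr}.

\begin{thm*}
Let $(X_j,g_j)$, $j=1,2$, be scattering surfaces whose boundaries are identified by an isometry and have length $L>2\pi$. Let $V_j\in x^2\Cinf(X_j)$ be real, and suppose that $S_1(\lambda)=S_2(\lambda)$ for one $\lambda>0$. Assume either that
\begin{enumerate}
\item $L/\pi$ is irrational, or that
\item in collar coordinates $(x,y)$, the differences $g_1-g_0$, $g_2-g_0$ and $V_1-V_2$ vanish to infinite order at $x=0$.
\end{enumerate}
Then there are a diffeomorphism $\Theta:X_1\to X_2$, equal to the identity on the boundary, and a positive function $c$, such that
\begin{equation}\label{eq:gauge}
\Theta^*g_2=c\,g_1,\qquad \lambda^2-V_1=c\,(\lambda^2-\Theta^*V_2).
\end{equation}
In particular, if $V_1=V_2=0$ then $\Theta$ is an isometry, and if the two scattering surfaces are the same then $V_1=V_2$.
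\end{thm*}

The factor $c$ is unavoidable, because \eqref{eq:gauge} says that the two equations have the same solutions. The genus is not assumed known. By \cite{GN}, case (2) is false for $L=2\pi$. To our knowledge this is the first class of scattering metrics in which one energy is shown to determine arbitrary smooth perturbations. We make no claim about $L<2\pi$, about several ends, or about higher dimensions.

The role of $2\pi$ can be guessed from the Born approximation on the exact cone. A radial potential $W$ enters through $\int J_\nu(\lambda r)^2W(r)\,r\,dr$, for $\nu\ge0$ in $(2\pi/L)\ZZ$. This function of $\nu$ has exponential type $\pi$, so Carlson's theorem applies just when $L>2\pi$. The idea of interpolating in $\nu$ goes back to Regge \cite{Re}, but it depends on separation of variables. Our substitute is geometric. A cone of angle greater than $2\pi$ contains two disjoint half-planes with room to spare. This lets us construct a complex solution of the eikonal equation which is close to a linear holomorphic function on compact sets, while its real part grows only logarithmically at infinity. The associated complex geometrical optics solutions are \emph{tempered}, and so they are controlled by $S(\lambda)$ with no hypothesis of exponential decay.

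Several ingredients come from earlier work. Limiting Carleman weights were introduced by Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. Complex eikonals in the plane, and their representation by holomorphic functions, were studied by Magnanini and Talenti \cite{MT,Ma}. On the compact part of the surface we use H\"ormander's $\bar\pa$ estimate \cite{Ho}, much as in \cite{GT}. For compact surfaces, the conformal structure was recovered from complex geometrical optics solutions in \cite{IUY,CLT}. Recovering a curve from formal expansions at one point is an idea of Krichever \cite{Kr}. Linear phases have also recently been shown to suffice for the local Calder\'on problem in higher dimensions \cite{Loc}; we do not use that work. Our last step appeals to the theorem of Guillarmou and Tzou \cite{GT} on compact surfaces.

The plan is as follows. Section~\ref{sec:pre} collects what we need from scattering theory. The phase functions are built in Section~\ref{sec:phase}, and the Carleman estimate is proved in Section~\ref{sec:carl}. Section~\ref{sec:conf} recovers the Riemann surface, and Section~\ref{sec:pot} recovers the potential, completing case (2). Section~\ref{sec:taylor} reduces case (1) to case (2).

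\medskip
{\it Notation and conventions.} By scaling we take $\lambda=1$, and we write $\cH=H-1$. The space $\dCinf(X)$ consists of the smooth functions vanishing to infinite order at $\pa X$; we call these rapidly decreasing. Unmarked norms are those of $L^2(X,dg)$. We extend $r$ to a smooth positive function on the interior $X^\circ$. There will be a large parameter $R$ and an angle $\theta$. The constants $C,c>0$, including those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are independent of both, and $o(1)$ refers to $R\to\infty$.

\section{Generalized eigenfunctions and harmonic functions}\label{sec:pre}

Until Section~\ref{sec:taylor}, every metric equals $g_0$ modulo rapidly decreasing terms. Write $L=2\pi(1+\gamma)$, so that $\gamma>0$, and put
\[
s=\big((1+\gamma)r\big)^{1/(1+\gamma)}e^{iy/(1+\gamma)},\qquad\text{so that}\quad g_0=|s|^{2\gamma}|ds|^2 .
\]
The function $|s|$ is defined on all of $X^\circ$. We orient $X$ by $s$.

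Let $\cN=P(1)\Cinf(\pa X)$. This space consists of bounded functions and is closed under complex conjugation. We use the following facts from \cite{Me}; see also \cite[Section~5]{HV}. The Taylor series of $v_\pm$ in \eqref{eq:exp} is determined by $v_\pm|_{\pa X}$ and the Taylor series of $g$ and $V$. For $f\in\dCinf(X)$, the outgoing solution of $\cH v=f$ lies in $e^{i/x}x^{1/2}\Cinf(X)$, and its leading coefficient is a nonzero multiple of $P(-1)^*f$. Finally, a solution of $\cH v=0$ near $\pa X$ which is rapidly decreasing vanishes near $\pa X$.

\begin{lemma}\label{lem:ann}
Suppose that $\int fu\,dg=0$ for all $u\in\cN$.
\begin{enumerate}
\item If $f\in\dCinf(X)$, then $f=\cH v$ for a unique $v\in\dCinf(X)$, which depends continuously on $f$.
\item If $f$ is a distribution with compact support in $X^\circ$, then $f=\cH v$, where $v$ vanishes on the unbounded component of $X^\circ\setminus\supp f$.
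\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the outgoing solution has leading coefficient zero, so it is rapidly decreasing. Uniqueness follows from unique continuation, and continuity from the closed graph theorem. In (2), a properly supported parametrix reduces us to (1). The resulting $v$ vanishes near $\pa X$, and unique continuation does the rest.
\end{proof}

Now consider two surfaces as in case (2) of the Main Results, with $S_1(1)=S_2(1)$, and identify their ends by $s$. Define the bijection
\[
T:\cN_1\to\cN_2,\qquad TP_1(1)a=P_2(1)a .
\]
Then $Tu$ is the unique element of $\cN_2$ for which $Tu-u$ is rapidly decreasing on the end. In particular $T$ commutes with complex conjugation.

\begin{lemma}\label{lem:orth}
Let $\kappa$ be a smooth function supported in the end and equal to $1$ near infinity. Put $Q=\kappa\cH_1-\cH_2\kappa$. Then $\int u_2\,Qu_1\,dg_2=0$ for all tempered solutions of $\cH_1u_1=0$ and $\cH_2u_2=0$.
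\end{lemma}

\begin{proof}
Tempered solutions are polynomially bounded with all their derivatives, and $Q$ has rapidly decreasing coefficients. So the transpose satisfies $Q^tu_2\in\dCinf(X_1)$. For $u\in\cN_1$ we have $Qu=\cH_2(Tu-\kappa u)$ and $Tu-\kappa u\in\dCinf(X_2)$. Hence $Q^tu_2$ annihilates $\cN_1$. By Lemma~\ref{lem:ann} it lies in $\cH_1\dCinf(X_1)$, so it annihilates $u_1$.
\end{proof}

The conformal structure of $g$ extends smoothly to the closed surface $\hat X=X^\circ\cup\{\infty\}$, on which $1/s$ is a coordinate that is holomorphic to infinite order at $\infty$. For each polynomial $p(s)$ there is a unique real harmonic function on $X^\circ$ with an asymptotic expansion
\begin{equation}\label{eq:harm}
\hh[p]\sim\re\Big(p(s)+\sum_{l\ge1}c_l[p]\,s^{-l}\Big).
\end{equation}
Indeed, $d{*}d(\kappa\re p)$ is a smooth 2-form on $\hat X$, flat at $\infty$ and of integral zero, and we solve the Poisson equation on $\hat X$. The expansion may be differentiated, and $c_l[p]$ is real-linear in $p$. We set
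\[
w=\hh[s]+i\,\hh[-is].
\]
Thus $w=s+O(|s|^{-1})$, and $\re(cw)=\hh[cs]$ for $c\in\CC$.

\section{Complex phase functions on a wide cone}\label{sec:phase}

For large $R$ and $\theta\in\RR/2\pi\ZZ$ put
\[
k=R^\gamma,\qquad \tau=R^{1+\gamma},\qquad \xi=e^{i\theta}s/R,\qquad z=\xi^{1+\gamma}/(1+\gamma).
\]
Then $z$ is a local flat coordinate and $g_0=\tau^2|dz|^2$. Our phases are Legendre transforms of holomorphic functions of an auxiliary variable $\zeta$ in the unit disc. Call $F$ \emph{admissible} if
\[
F(\zeta)=F_0(\zeta)+\sum_{j=2}^JR^{-j}F_j(\zeta),\qquad F_0=\frac\gamma2\log\frac{1+\zeta}{1-\zeta},\qquad
F_j=\sum_{l=1}^{j-1}\big(f_{jl}\zeta^{-l}-\bar f_{jl}\zeta^l\big),
\]
where $J$ is fixed and the $f_{jl}$ lie in a fixed bounded set. For $j\ge2$ the function $F_j$ is imaginary on the unit circle. We write
\begin{gather*}
\omega=\gamma\log\zeta=-\sigma+i\vartheta,\qquad q=\pa_\omega F,\qquad t=\tanh\sigma,\\
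\ell=|1-\zeta^2|,\qquad \Lambda=\tau|\zeta|,\qquad \mu=\ell/\Lambda .
\end{gather*}
Note that $t\asymp1-|\zeta|\lesssim\ell$, so $t/\Lambda\lesssim\mu\lesssim1/\Lambda$. Define
\begin{equation}\label{eq:def}
Z=\frac{\re q}{\cosh\sigma}+i\frac{\im q}{\sinh\sigma},\qquad z=Ze^{i\vartheta},\qquad
\Phi=F+t\re q+it^{-1}\im q .
\end{equation}
The middle equation means $\xi=\zeta\big((1+\gamma)Z/(\zeta|\zeta|^\gamma)\big)^{1/(1+\gamma)}$, with the principal branch. Let $\phi+i\psi=\tau\Phi$, and set
\[
M=\pa_\omega q+t\re q+it^{-1}\im q .
\]

\begin{lemma}\label{lem:phase}
For a large fixed $C_1$, the map $\zeta\mapsto\xi$ is a diffeomorphism from $\{C_1/R<|\zeta|<1\}$ onto the exterior of a curve on which $|s|\asymp1$. In this region
\begin{equation}\label{eq:size}
|M|\asymp\frac{|\zeta|}{\ell t},\qquad r\gtrsim\frac{\tau|\zeta|^{1+\gamma}}{t},\qquad |\zeta|\asymp\min(|\xi|,1).
\end{equation}
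The functions $(\phi,\psi)$ are local coordinates there, and, with $*$ the star operator of $g_0$,
\begin{equation}\label{eq:coord}
g_0=\frac{d\phi^2}{\sinh^2\sigma}+\frac{d\psi^2}{\cosh^2\sigma},\qquad
\omega_\phi=\frac1{\tau tM},\qquad \omega_\psi=it^2\omega_\phi,\qquad {*}d\Phi=-iM\,d\omega .
\end{equation}
\end{lemma}

\begin{proof}
The definitions \eqref{eq:def} are equivalent to
\begin{equation}\label{eq:leg}
\tfrac12(ze^{-\omega}+\bar ze^{\omega})=q,\qquad \Phi=\tfrac12(ze^{-\omega}-\bar ze^{\omega})+F .
\end{equation}
The first equation says that the right side of the second is stationary in $\omega$. Write $e^{-i\vartheta}dz=\alpha+i\beta$. Differentiating \eqref{eq:leg} gives
\[
M\,d\omega=\cosh\sigma\,\alpha+i\sinh\sigma\,\beta,\qquad d\Phi=\sinh\sigma\,\alpha+i\cosh\sigma\,\beta .
\]
So wherever $M\neq0$ the map is an orientation preserving local diffeomorphism, and \eqref{eq:coord} holds.

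Suppose first that $F=F_0$. Then
\[
q=\frac{\zeta}{1-\zeta^2}=\frac{(1-|\zeta|^2)\re\zeta+i(1+|\zeta|^2)\im\zeta}{\ell^2}.
\]
Thus $Z$ and $\zeta$ lie in the same closed quadrant, and the principal branch makes sense. Since $\ell^2=(1-|\zeta|^2)^2+4(\im\zeta)^2$,
\[
\re\frac Mq=\frac{1-|\zeta|^4}{\gamma\ell^2}+\frac{t(\re q)^2+t^{-1}(\im q)^2}{|q|^2}
\gtrsim\frac{t+t^{-1}(\im\zeta)^2}{\ell^2}\asymp\frac1t .
\]
Clearly $|M|\lesssim|q|/t$, so $|M|\asymp|\zeta|/(\ell t)$. If $|\zeta|\le\frac12$ then $|Z|\asymp|\zeta|^{1+\gamma}$. If $|\zeta|\ge\frac12$ then $|Z|\gtrsim1/t$: use $\im Z$ when $|\im\zeta|\ge t$, and use $|Z|\gtrsim|q|$ otherwise. As $r=\tau|Z|$, this proves \eqref{eq:size}.

For general admissible $F$, the difference $F-F_0$ and its $\omega$-derivatives are $O(|\zeta|\,|R\zeta|^{-2})$. So $M$ and $Z$ change by factors $1+O(|R\zeta|^{-2})$, and \eqref{eq:size} persists. To prove injectivity, cut off the perturbation of $q$ in $C_1/2R<|\zeta|<C_1/R$. There $\log\xi-\log\zeta$ is $\mathcal C^1$-close to a constant as a function of $\log\zeta$. We obtain a proper local diffeomorphism from the punctured disc to $\CC\setminus\{0\}$. It has degree one, so it is a diffeomorphism.
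\end{proof}

If $F$ depends on a parameter and $\xi$ is held fixed, then \eqref{eq:leg} gives
\begin{equation}\label{eq:env}
\dot\Phi=\dot F(\zeta),\qquad \dot\omega=-\dot q/M .
\end{equation}

For a positive function $f$, let $S(f)$ be the class of functions which are $O(f)$ together with all their iterated derivatives by $t\pa_\sigma$ and $\ell\pa_\vartheta$. Below, $f$ will be a product of powers of $t$, $\ell$, $|\zeta|$ and $R$, and such an $f$ belongs to $S(f)$.

\begin{lemma}\label{lem:symb}
We have $\pa_\phi:S(f)\to S(f/\Lambda)$ and $\pa_\psi:S(f)\to S(t\mu f)$. Moreover $|\omega_\phi|\asymp\mu$.
\end{lemma}

\begin{proof}
We have $q\in S(|\zeta|/\ell)$ and $\pa_\omega q\in S(|\zeta|/\ell^2)$. Hence $M\in S(|\zeta|/\ell t)$, while $\re M=\re\pa_\omega q+t\re q\in S(|\zeta|/\ell^2)$. By \eqref{eq:size}, $1/M\in S(\ell t/|\zeta|)$ and $\re(1/M)\in S(t^2/|\zeta|)$. Now \eqref{eq:coord} gives $|\omega_\phi|\asymp\mu$ and
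\[
\sigma_\phi\in S(t/\Lambda),\quad \vartheta_\phi\in S(\ell/\Lambda),\quad \sigma_\psi\in S(t^2\mu),\quad \vartheta_\psi\in S(t^3/\Lambda)\subset S(\ell t\mu).\qedhere
\]
\end{proof}

Next we choose $F$ so that $\phi$ continues across the compact part of $X$ as a harmonic function. Fix $0<\nu\le\gamma/(2\gamma+2)$, and put
\[
\varrho=R^\nu,\qquad \cO=\{\varrho/2\le|s|\le\varrho\},\qquad c_*=(2+2\gamma)^{1/(1+\gamma)},\qquad a_*=(1+\gamma)/c_* .
\]
On $\cO$ we have $\xi=c_*\zeta(1+o(1))$.

\begin{lemma}\label{lem:match}
There are coefficients $f_{jl}$, smooth in $\theta$ and independent of $R$, $\nu$ and $J$, with the following properties. For $J$ large there is a real harmonic function $\phi_{\rm in}$ on $X^\circ$, smooth in $\theta$, such that $\phi-\phi_{\rm in}=o(1)$ on $\cO$ and
\begin{equation}\label{eq:lin}
\phi_{\rm in}=a_*k\re(e^{i\theta}w)+\tau\sum R^{-m-n}\,\hh[p_{mn}(\theta)s^n].
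\end{equation}
The sum is finite and runs over $m,n\ge0$ with $m+n\ge2$. Furthermore, $c_l[e^{i\theta}s]$ is determined by $\theta$ and the numbers $f_{j,j-1}$ with $j\le l+1$.
\end{lemma}

\begin{proof}
Drop the terms containing $\bar z$ from \eqref{eq:leg}. That is, for small $|\zeta|$ and large $|R\zeta|$ define a holomorphic function $\Psi$ by
\[
\xi=c_*\zeta\,(q/\zeta)^{1/(1+\gamma)},\qquad \Psi(\xi)=q+F .
\]
By \eqref{eq:def}, $Z=2|\zeta|^\gamma q\,(1+O(|\zeta|^{2\gamma}))$ and $\Phi=q+F+O(|\zeta|^{1+2\gamma})$. So as functions of $\xi$,
\[
\tau(\Phi-\Psi)=O(\tau|\xi|^{1+2\gamma})=O(|s|^{1+2\gamma}/k),
\]
which is $o(1)$ on $\cO$.

The function $F/\zeta$ is a convergent power series in $\zeta$ and $(R\zeta)^{-1}$. By the implicit function theorem, $\Psi/\xi$ is a convergent power series in $\xi$ and $(R\xi)^{-1}$. Thus
\[
\Psi=\sum_{j\ge0}R^{-j}\Psi_j(\xi),\qquad \Psi_j=\sum_{n\ge1-j}\Psi_{j,n}\xi^n,\qquad \Psi_{0,1}=a_*,\quad\Psi_1=0 .
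\]
By stationarity, as in \eqref{eq:env}, for $j\ge2$ the function $\Psi_j$ is $F_j(\zeta^0(\xi))$ plus terms determined by $F_0,\dots,F_{j-1}$. Here $\zeta^0(\xi)=\xi/c_*+\cdots$ is the inverse map for $F=F_0$. So there is exactly one $F_j$ giving $\Psi_j$ any prescribed principal part of order at most $j-1$. We prescribe, recursively for $j\le J$,
\begin{equation}\label{eq:rec}
\Psi_{j,-l}=e^{il\theta}\sum_{m\ge0,\ n\ge1,\ m+n+l=j}c_l\big[\Psi_{m,n}e^{in\theta}s^n\big].
\end{equation}
The right side involves only $m\le j-2$. Put
\[
\phi_{\rm in}=\tau\sum_{0\le m,n\le J}R^{-m-n}\,\hh\big[\Psi_{m,n}e^{in\theta}s^n\big].
\]
By \eqref{eq:harm} and \eqref{eq:rec}, $\tau\re\Psi-\phi_{\rm in}=O(\tau|\xi|^{J+1}+\tau|s|^{-J-1})$ on $\cO$. This is $o(1)$ for $J$ large.

For the last assertion, set the first variable equal to zero in the two power series. We see that $\Psi_{l+1,-l}$ is determined by the $f_{j,j-1}$ with $j\le l+1$. By \eqref{eq:rec} it equals $a_*e^{il\theta}c_l[e^{i\theta}s]$.
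\end{proof}

Using a cutoff in $|s|/\varrho$, let $\phi^\theta$ be the function on $X^\circ$ which equals $\phi_{\rm in}$ for $|s|\le\varrho/2$ and $\phi$ for $|s|\ge\varrho$. Let $D_\delta$ be the flow of a smooth vector field, with $s\circ D_\delta=e^{i\delta}s$ near infinity. Fix a connected neighbourhood $\Omega$ of infinity such that, for $p\in\Omega$, the differential $dw(p)$ is invertible and $w$ takes the value $w(p)$ only at $p$.

\begin{lemma}\label{lem:weight}
We have
\[
|\nabla\phi^\theta|\le R^C,\qquad |\phi^\theta|\lesssim\tau\log(2+r),\qquad |\phi^{\theta+\delta}-\phi^\theta\circ D_\delta|\le R^C|\delta| .
\]
Fix $p\in\Omega$ and put $w_p=w-w(p)$. There are $c_0,c,C>0$ such that
\begin{equation}\label{eq:pos}
\phi^\theta-\phi^\theta(p)\ge ck\log(1+|w_p|)-C
\end{equation}
wherever $|w_p|\le1/k$ or $|\arg(e^{i\theta}w_p)|\le c_0$.
\end{lemma}

\begin{proof}
For $\phi_{\rm in}$ the first three bounds follow from \eqref{eq:lin}. For $\phi$ they follow respectively from \eqref{eq:coord}, from \eqref{eq:def} and $1/\ell\lesssim1/t\lesssim1+r$, and from \eqref{eq:env}.

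For $|s|\le\varrho$, equation \eqref{eq:lin} gives
\[
\phi_{\rm in}-\phi_{\rm in}(p)=a_*k\re(e^{i\theta}w_p)+O(k|w_p|\varrho/R),
\]
and \eqref{eq:pos} follows there. Now let $|s|\ge\varrho$, so that $|\arg\xi|\le2c_0$. If $F=F_0$, then $(1+\gamma)\arg\xi=\gamma\arg\zeta+\arg Z$, and the two terms have the same sign. For small $c_0$ both arguments therefore lie in $[-\pi/4,\pi/4]$. It follows that $\re q\ge0$ and $|Z|\lesssim\re Z\lesssim|\zeta|^{1+\gamma}/\ell$. Hence
\[
\re\Phi\ge\re F_0\gtrsim|\zeta|+\log_+(1/\ell)\gtrsim\log(1+|\xi|).
\]
By \eqref{eq:env}, passing to $F$ changes $\Phi$ by $o(\min(|\xi|,1))$. So $\phi\gtrsim\tau\log(1+|s|/R)\ge k\log(1+|s|)$. As $\phi^\theta(p)=O(k)$ and $\varrho\to\infty$, this proves \eqref{eq:pos}.
\end{proof}

\section{The Carleman estimate}\label{sec:carl}

We first work in the outer region $|s|>\varrho/2$, where $\Lambda\to\infty$ uniformly. Put $\jj=t^{-1}-t$, so that $dg_0=\jj\,d\phi\,d\psi$. By \eqref{eq:coord},
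\[
\cP:=-\jj(\Delta_{g_0}-1)=\cD+t^{-1}-t,\qquad \cD=\pa_\phi t\pa_\phi+\pa_\psi t^{-1}\pa_\psi .
\]
Lemma~\ref{lem:symb} shows that $\cD:S(f)\to S(tf/\Lambda^2)$.

We measure derivatives in the metric $\hat g=\cosh^2\sigma\,g_0=t^{-2}d\phi^2+d\psi^2$, and write $|u|_m=\sum_{i\le m}|\hat\nabla^iu|$. On unit $\hat g$-balls, $t$, $\ell$ and $|\zeta|$ vary by factors $1+o(1)$, and $\phi$ varies by $O(1)$. Also $t\cD=-\Delta_{\hat g}$. So interior elliptic estimates on unit balls are uniform, and they can be summed against any of our weights. We refer to this as \emph{ellipticity}.

By \eqref{eq:size}, $\jj r^{-2}\lesssim\mu/\Lambda$. The rapidly decreasing terms in $g-g_0$ absorb all powers of $R$ in the outer region. Therefore
\begin{equation}\label{eq:pert}
|(\jj\cH+\cP)u|\lesssim\mu\Lambda^{-1}|u|_2 .
\end{equation}

We convexify the weight by
\[
\chi=\frac K4\log\big(|\zeta|^4+\zeta_0^2|\zeta|^2\big)-N\log t,\qquad \zeta_0=\frac{\varrho}{c_*R},\qquad K,N\ge1 .
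\]
This is a function of $\sigma$, with $t\pa_\sigma\chi\in S(1)$ and $e^\chi\asymp|\zeta|^Kt^{-N}$. Let $\cL=\pa_\phi t^2\pa_\phi+\pa_\psi t^{-2}\pa_\psi$. The relation $\omega_\psi=it^2\omega_\phi$ gives $\cL\sigma=0$ and
\begin{equation}\label{eq:Gamma}
\Gamma^2:=\cL\chi=\chi''(\sigma)\,t^2|\omega_\phi|^2\asymp\mu^2\big(Kt^2\zeta_0^2|\zeta|^{-2}+N|\zeta|^{2\gamma}\big),
\end{equation}
uniformly in $K$ and $N$. We need three consequences:
\begin{equation}\label{eq:gain}
\Gamma\gtrsim\frac{k\mu}{\Lambda},\qquad \frac{\mu^2}{\Lambda}=o(\Gamma^2),\qquad |t_\phi|+t^{-2}|t_\psi|\lesssim N^{-1/2}\Gamma .
\end{equation}
The first holds because $\tau\zeta_0\gtrsim k$. For the second, $\Lambda\Gamma^2/\mu^2\gtrsim\tau\zeta_0|\zeta|^\gamma\gtrsim\varrho^{1+\gamma}$. The left side of the third is at most $2(1-t^2)|\omega_\phi|\lesssim|\zeta|^{2\gamma}\mu$.

\begin{prop}\label{prop:outer}
There are $N$ and $C$ such that, for each $K\ge1$ and all sufficiently large $R$,
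\[
\int e^{2(\pm\phi+\chi)}\Gamma^2|u|_1^2\,d\phi\,d\psi\le C\int e^{2(\pm\phi+\chi)}|\jj\cH u|^2\,d\phi\,d\psi
\]
for all $u\in\Cinf_c(\{|s|>\varrho/2\})$.
\end{prop}

\begin{proof}
We may take $u$ real. The argument is unchanged if $\phi$ is replaced by $-\phi$, so take the upper sign. In this proof, integrals and norms refer to $d\phi\,d\psi$. Put $v=e^{\phi+\chi}u$. Then $e^{\phi+\chi}\cP u=Av-Bv$, where
\begin{gather*}
A=\cD+U,\qquad U=t^{-1}+2t\chi_\phi+t\chi_\phi^2+t^{-1}\chi_\psi^2,\\
B=2Y+\dv Y,\qquad Y=Y^1\pa_\phi+Y^2\pa_\psi=t(1+\chi_\phi)\pa_\phi+t^{-1}\chi_\psi\pa_\psi .
\end{gather*}
Here $Y^1\in S(t)$ and $Y^2\in S(\mu)$, so $Y:S(f)\to S(tf/\Lambda)$. Also $\dv Y-t_\phi\in S(t/\Lambda^2)$. Errors will be measured by
\[
\cR=\int\Lambda^{-1}\big(|Av|^2+|Bv|^2+\mu^2v^2\big),
\]
and the constants in $O(\cR)$ may depend on $K$ and $N$. Ellipticity, together with $|tv_\phi|\lesssim|Bv|+\mu|v_\psi|+\mu|v|$, gives
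\[
\int\Lambda^{-1}\big(\mu^2|v|_2^2+t^2v_\phi^2\big)=O(\cR).
\]

Integration by parts yields the identity
\begin{multline*}
-\langle Av,Bv\rangle=\int(2tY^1_\phi-Yt)v_\phi^2+2(tY^2_\phi+t^{-1}Y^1_\psi)v_\phi v_\psi\\
+\big(2t^{-1}Y^2_\psi-Y(t^{-1})\big)v_\psi^2+\big(YU-\tfrac12\cD\dv Y\big)v^2 .
\end{multline*}
By Lemma~\ref{lem:symb}, the coefficient of $v_\phi^2$ is $O(t^2/\Lambda)$. That of $v_\phi v_\psi$ is $2t^{-1}t_\psi+O(t\mu/\Lambda)$. That of $v^2$ is $Y(t^{-1})+2t(t\chi_\phi)_\phi+O(\mu^2/\Lambda)$. In the mixed term we have $t^{-2}t_\psi=O(\mu)$, and we substitute
\[
2tv_\phi=Bv-2t^{-1}\chi_\psi v_\psi-t_\phi v+O\big(\Lambda^{-1}(|tv_\phi|+\mu|v|)\big).
\]
The result is
\begin{multline}\label{eq:comm}
-\langle Av,Bv\rangle=\int t^{-2}t_\psi v_\psi(Bv-t_\phi v)+2(t^{-2}\chi_\psi)_\psi v_\psi^2\\
+2t(t\chi_\phi)_\phi v^2-Y(t^{-1})(v_\psi^2-v^2)+O(\cR).
\end{multline}

For any function $f$, pairing $Av$ with $tfv$ gives
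\[
\int f(v_\psi^2-v^2)=\int-tf\,vAv-t^2fv_\phi^2+\big(f(tU-1)+\tfrac12\cD(tf)\big)v^2 .
\]
Note that $tU-1=2t^2\chi_\phi+O(t^2/\Lambda^2)$. So the right side is $O(\cR)$ when $f\in S(\Lambda^{-2})$. This applies to $f=(t^{-2}\chi_\psi)_\psi$ and to $f=Y(t^{-1})+t_\phi/t$. For $f=t_\phi/t\in S(1/\Lambda)$, the right side is $\int(-t_\phi vAv+2tt_\phi\chi_\phi v^2)+O(\cR)$. Since $t(t\chi_\phi)_\phi+tt_\phi\chi_\phi=(t^2\chi_\phi)_\phi$, equation \eqref{eq:comm} becomes
\[
-\langle Av,Bv\rangle=\int2\Gamma^2v^2+t^{-2}t_\psi v_\psi(Bv-t_\phi v)-t_\phi vAv+O(\cR).
\]

The Cauchy--Schwarz inequality and \eqref{eq:gain} now give
\[
\|Av-Bv\|^2\ge\tfrac12\|Av\|^2+\tfrac12\|Bv\|^2+4\|\Gamma v\|^2-CN^{-1}\big\|\Gamma|v|_1\big\|^2-O(\cR).
\]
Since $\Gamma=o(1)$, ellipticity gives $\|\Gamma|v|_1\|\le C\|\Gamma v\|+o(1)\|Av\|$. Both constants $C$ are independent of $K$ and $N$ once $R$ is large. By \eqref{eq:gain},
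\[
\cR=o(1)\big(\|Av\|^2+\|Bv\|^2+\|\Gamma v\|^2\big).
\]
Fixing $N$ large proves the estimate with $\cP$ in place of $-\jj\cH$. By \eqref{eq:pert}, the difference contributes only $O(\cR)$.
\end{proof}

From now on $N$ is fixed. We extend the estimate to the whole surface.

\begin{thm}\label{thm:carl}
There is $K_0$ with the following property. For each $K\ge K_0$ and all sufficiently large $R$ there are positive functions $\ww$ and $\bb$ on $X^\circ$, satisfying
\[
R^{-C}\le\ww\le R^Cr^C,\qquad \bb\gtrsim r^{-2},
\]
and equal to $\jj^{1/2}e^\chi$ and $\Gamma/\jj$ respectively on $\{|s|\ge\varrho\}$, such that
\begin{equation}\label{eq:carl}
\|\bb\ww e^{\pm\phi^\theta}u\|\le C\|\ww e^{\pm\phi^\theta}\cH u\|,\qquad u\in\dCinf(X).
\end{equation}
Consequently, for each sign $\cH$ has a linear right inverse $G$ with
\begin{equation}\label{eq:solve}
\|\ww^{-1}e^{\mp\phi^\theta}Gf\|\le C\|(\bb\ww)^{-1}e^{\mp\phi^\theta}f\|,
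\end{equation}
and $Gf$ is tempered.
\end{thm}

\begin{proof}
Let $g'=|s|^{-2\gamma}g$ and $\Delta'=-\Delta_{g'}$. Choose a strictly subharmonic function $\chi_0$ on $X^\circ$ which equals $\log(1+|s|^2)$ near infinity. One can take a regularized maximum of the latter function and a nearly constant, strictly subharmonic function on a large compact set. Put $\mm=e^{-2\chi_0}\asymp|s|^{-4}$ and
\[
\chi_{\rm in}=\frac K4\big(\chi_0+\log(\varrho^2+e^{\chi_0})\big),\qquad\varphi=\pm\phi_{\rm in}+\chi_{\rm in}.
\]
Until $K$ is chosen, constants are independent of $K$. We have $\Delta'\varphi\gtrsim K\mm$ everywhere, and $\Delta'\varphi\gtrsim K\varrho^{-2}$ on $\cO$. The curvature of $g'$ is $O(\mm)$.

Let $u$ be real and supported in $|s|\le\varrho$. In the next two displays, gradients and integrals refer to $g'$. The Bochner--Kodaira--H\"ormander inequality for the form $\pa u$ gives
\[
\int e^{2\varphi}|\Delta'u|^2\ge2\int e^{2\varphi}(\Delta'\varphi-C\mm)|\nabla u|^2 .
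\]
With $v=e^\varphi u$, integration by parts gives
\begin{align*}
\int\mm e^{2\varphi}|\nabla u|^2&=\int\mm|\nabla v|^2+\big(\mm|\nabla\varphi|^2+\dv(\mm\nabla\varphi)\big)v^2\\
&\ge\int\mm\big(\tfrac12|\nabla\varphi|^2+\Delta'\varphi-C\big)v^2 .
\end{align*}
By \eqref{eq:lin}, the last bracket is $\gtrsim k^2$ outside a fixed compact set. On that set it is $\gtrsim K$ for large $K$. Now $-|s|^{2\gamma}\cH=\Delta'+O(|s|^{2\gamma})$, and $|s|^{4\gamma}\lesssim\mm k^2$ for $|s|\le\varrho$, by the choice of $\nu$. So for large $K$ the zeroth order term is absorbed. In terms of $g$, and with $\ww_{\rm in}=|s|^\gamma e^{\chi_{\rm in}}$, we have shown that
\begin{equation}\label{eq:inner}
K\int\ww_{\rm in}^2e^{\pm2\phi_{\rm in}}\big(r^{-4}u^2+1_\cO\,r^{-2}|\nabla u|^2\big)dg
\lesssim\int\ww_{\rm in}^2e^{\pm2\phi_{\rm in}}|\cH u|^2dg .
\end{equation}

Multiply $\ww_{\rm in}$ by a constant, depending on $R$, so that $\ww_{\rm in}/(\jj^{1/2}e^\chi)=1+o(1)$ on $\cO$. For $|s|<\varrho$ set $\ww=\ww_{\rm in}$ and $\bb=r^{-2}$. On $\cO$, equation \eqref{eq:Gamma} gives $(\Gamma/\jj)^2\cosh^{-2}\sigma\gtrsim Kr^{-2}$. Thus Proposition~\ref{prop:outer} and \eqref{eq:inner} each control
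\[
K\int_\cO\ww^2e^{\pm2\phi^\theta}\big(r^{-4}u^2+r^{-2}|\nabla u|^2\big)\,dg .
\]
Given $u\in\Cinf_c(X^\circ)$, apply them to $\kappa u$ and $(1-\kappa)u$ respectively, where $\kappa$ is a function of $|s|/\varrho$ passing from $0$ to $1$ inside $\cO$. Since $|[\cH,\kappa]u|\lesssim r^{-1}|\nabla u|+r^{-2}|u|$, the commutators are absorbed when $K\ge K_0$. This proves \eqref{eq:carl} for compactly supported $u$.

For fixed $R$, all the weights and their inverses are polynomially bounded in $r$, by Lemma~\ref{lem:weight}. So \eqref{eq:carl} extends to $\dCinf(X)$. The Riesz representation theorem then gives $G$ and \eqref{eq:solve}, and $Gf$ is tempered.
\end{proof}

\section{The conformal structure}\label{sec:conf}

We return to two surfaces as in case (2), with $S_1(1)=S_2(1)$. Let $w_1$ and $w_2$ be their harmonic functions from Section~\ref{sec:pre}.

\begin{prop}\label{prop:w}
The functions $w_1$ and $w_2$ have the same asymptotic expansion at infinity.
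\end{prop}

\begin{proof}
Suppose not. Then for some $\theta$ and $l$, which we fix, the two surfaces have different values of $c_l[e^{i\theta}s]$. Take $\nu<\gamma/l$, and then take $J>l$ large. Lemma~\ref{lem:match} gives admissible functions $F^{(1)}$ and $F^{(2)}$, with phases $\Phi_1$ and $\Phi_2$. Their coefficients $f_{j,j-1}$ differ for some $j\le l+1$. Consider the Laurent polynomial
\[
E=\tau(F^{(1)}-F^{(2)})=\sum_{j\ge j_0}R^{1+\gamma-j}E_j(\zeta),\qquad E_{j_0}\ne0 .
\]
We shall contradict Lemma~\ref{lem:orth} by placing the cutoff where $\re E$ has size one. We choose a scale $\delta$, a shell $\Sigma$, and holomorphic functions $b_1,b_2$, such that
\begin{equation}\label{eq:period}
\Big|\oint e^{E}b_1b_2\,d\zeta\Big|\gtrsim\delta ,
\end{equation}
the integral being over any circle about $0$ in the unit disc. There are two cases.

\emph{Case A: $j_0\ge1+\gamma$.} Let $\delta\le1$ be the largest of the numbers $R^{(1+\gamma-j)/m}$, where $m\ge1$ and $\zeta^{-m}$ occurs in $E_j$. Then $R\delta\ge R^{\gamma/l}$, so $\varrho/(R\delta)\to0$. As $R\to\infty$, $E(\delta\zeta)$ converges to a Laurent polynomial with a pole at $0$. Its exponential has an essential singularity there. So there are arbitrarily large $n_1,n_2$ for which \eqref{eq:period} holds with $b_j=(\zeta/\delta)^{n_j}$. Let $\Sigma=\{\delta/4\le|\zeta|\le\delta/2\}$.

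\emph{Case B: $j_0<1+\gamma$.} Put $\delta=R^{j_0-1-\gamma}$, so that $\delta\to0$ and $\tau\delta\ge R^2$. On the unit circle, $\zeta E_{j_0}'$ is real, has mean zero, and is not identically zero. Choose $\zeta_*\neq\pm1$ on the circle with $\beta=-\zeta_*E_{j_0}'(\zeta_*)>0$. Put
\[
\eta=1+\delta-\zeta/\zeta_*,\qquad b_1=b_2=(\delta/\eta)^n,\qquad\Sigma=\{\delta\le t\le2\delta\}.
\]
Note that $|\eta|\gtrsim t+\delta$, and that $|\re E|\lesssim t/\delta$ for $|\zeta|\ge\frac12$. Integrate over $|\zeta|=1-\delta$ and substitute $\zeta=\zeta_*(1-\delta p)$. By dominated convergence, the left side of \eqref{eq:period}, divided by $\delta$, tends to
\[
\Big|\int_{\re p=1}\frac{e^{\beta p}\,dp}{(1+p)^{2n}}\Big|=\frac{2\pi\beta^{2n-1}e^{-\beta}}{(2n-1)!}\ne0 .
\]

\emph{Exact solutions.} We work on one of the surfaces and drop its index. The upper sign is used on $X_1$ and the lower sign on $X_2$. Put $a=(\zeta/M)^{1/2}b$. The root is single valued because $M/q$ and $q/\zeta$ have winding number zero. By \eqref{eq:coord}, $\tau\Phi$ solves the eikonal equation. The form $a^2{*}d\Phi=-i\gamma b^2d\zeta$ is closed, which is the transport equation. Hence $\cP(e^{\pm\tau\Phi}a)=e^{\pm\tau\Phi}\cD a$. Since $d\phi\,d\psi=\tau^2|M|^2d\sigma\,d\vartheta$,
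\begin{equation}\label{eq:mass}
|a|^2d\phi\,d\psi\asymp\frac{\tau^2|\zeta b|^2}{\ell t}\,d\sigma\,d\vartheta,\qquad
\int_\Sigma\Lambda^{-1}|a|^2d\phi\,d\psi\asymp\tau\delta ,
\end{equation}
provided that $n$ is large in Case B.

Let $\kappa_0$ be a function of $|s|/\varrho$ passing from $0$ to $1$ in $\varrho\le|s|\le2\varrho$. Put
\[
f=\cH(\kappa_0e^{\pm\tau\Phi}a),\qquad u=\kappa_0e^{\pm\tau\Phi}a-Gf .
\]
We claim that $f$ has finite norm in \eqref{eq:solve}, so that $u$ is a tempered solution, and that
\begin{equation}\label{eq:rem}
\int_\Sigma\Lambda^{-1}e^{\mp2\phi}|Gf|_1^2\,d\phi\,d\psi=o(\tau\delta).
\end{equation}
Let $\tilde f=\Gamma^{-1}e^{\mp\phi}\jj f$. Let $\tilde\chi$ be $\chi$ plus a constant, chosen so that $e^{\tilde\chi}\asymp1$ on $\Sigma$. By \eqref{eq:solve} and ellipticity, it suffices to show that
\begin{equation}\label{eq:err}
\int e^{-2\tilde\chi}|\tilde f|^2d\phi\,d\psi=o\Big(\int_\Sigma|a|^2d\phi\,d\psi\Big).
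\end{equation}
This gives \eqref{eq:rem} on a slightly larger shell as well.

In Case A, with $b=(\zeta/\delta)^n$, take $K=n+1-\gamma/2$. This is at least $K_0$ when $n$ is large. The integral on the right of \eqref{eq:err} is $\asymp\tau^2\delta^2$. For $|s|\ge2\varrho$, Lemma~\ref{lem:symb}, \eqref{eq:pert} and \eqref{eq:gain} give $|\tilde f|\lesssim|a|/k$. By \eqref{eq:mass}, this region contributes
\[
O(k^{-2}\tau^2\delta^{2-\gamma})=O(R^{-\gamma}\tau^2\delta^2).
\]
For $\varrho\le|s|\le2\varrho$ we have $\Gamma\gtrsim1/\Lambda$, so $|\tilde f|\lesssim|a|$. This region contributes $O\big((\varrho/R\delta)^\gamma\tau^2\delta^2\big)$.

In Case B take $K=K_0$. The integral on the right of \eqref{eq:err} is $\asymp\tau^2\delta$. The region $|\zeta|\le\frac12$ contributes $O(R^C\delta^{2n})$, with an exponent $C$ independent of $n$. This is negligible for large $n$. For $|\zeta|\ge\frac12$ we have $\Gamma\asymp\mu$. Using $t\lesssim|\eta|$, Lemma~\ref{lem:symb} gives $|\cD a|\lesssim\mu|a|/(\Lambda|\eta|)$. So $|\tilde f|\lesssim|a|/(\tau\delta)\le R^{-2}|a|$. For large $n$ this region therefore contributes at most
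\[
CR^{-4}\tau^2\int_{|\zeta|\ge1/2}\Big(\frac t\delta\Big)^{2N}\Big|\frac\delta\eta\Big|^{2n}\frac{d\sigma\,d\vartheta}{\ell t}\lesssim R^{-4}\tau^2\delta .
\]
This proves \eqref{eq:rem} in both cases.

\emph{The pairing.} Let $u_1,u_2$ be the solutions just constructed. Let $\kappa$ be a function of $|\zeta|$ on $X_1$ which passes from $0$ to $1$ across $\Sigma$, with $\kappa\in S(1)$. Join $F^{(1)}$ to $F^{(2)}$ by a line segment and apply \eqref{eq:env}. At a fixed point of $\supp\kappa$, the variable $\omega$ moves by $o(t)$ along the segment. It follows that $|\phi_1-\phi_2|\le C$ on $\supp\kappa$. It also follows that, on $\Sigma$,
\[
\tau(\Phi_1-\Phi_2)=E(\zeta)+o(1),
\]
and that $M$, $b_j$ and $d\Phi$ change by relative errors $o(1)$ along the segment.

On $\supp\kappa$ we have $|s|\ge R^\nu$. There, $e^{-\phi_1}|u_1|_2$ and $e^{\phi_2}|u_2|_2$ have norm at most $R^C$ in $r^CL^2$. So the rapidly decreasing terms in Lemma~\ref{lem:orth} contribute $O(R^{-\infty})$, and the lemma gives
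\[
I:=\int d\kappa\wedge(u_2\,{*}du_1-u_1\,{*}du_2)=O(R^{-\infty}).
\]
On the other hand, this bilinear expression is bounded by $C\int_\Sigma\Lambda^{-1}|u_1|_1|u_2|_1\,d\phi\,d\psi$, and $|\hat\nabla a_j|=o(|a_j|)$. By \eqref{eq:mass} and \eqref{eq:rem},
\begin{align*}
I&=\tau\int d\kappa\wedge e^{\tau(\Phi_1-\Phi_2)}a_1a_2\,{*}d(\Phi_1+\Phi_2)+o(\tau\delta)\\
&=-2i\gamma\tau\int d\kappa\wedge e^Eb_1b_2\,d\zeta+o(\tau\delta).
\end{align*}
Stokes' theorem and \eqref{eq:period} now give $|I|\gtrsim\tau\delta\ge1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:biholo}
There is a biholomorphism $\Theta:\hat X_1\to\hat X_2$, fixing $\infty$, such that $s\circ\Theta-s$ is rapidly decreasing.
\end{prop}

\begin{proof}
Expansion at $\infty$ embeds the field of meromorphic functions on $\hat X_j$ in the field $\CC((1/s))$ of formal Laurent series. It suffices to show that the two images coincide. The resulting isomorphism of fields preserves the order of vanishing at $\infty$, so it is induced by a biholomorphism fixing $\infty$. This map has the identity as its Taylor series in $1/s$.

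The differential $\alpha_j=\pa w_j$ is meromorphic, and its only pole is a double pole at $\infty$. The differential $\beta_j=\pa\bar w_j$ is holomorphic on $\hat X_j$. By Proposition~\ref{prop:w}, their expansions do not depend on $j$. If $\beta_j=0$, then $w_j$ is meromorphic of degree one and generates the field, and we are done.

Otherwise $f=\beta_j/\alpha_j$ is nonzero and vanishes at $\infty$, so it is not constant. Put $f'=df/\alpha_j$. The subfield $\CC(f,f')$ of $\CC((1/s))$ does not depend on $j$. It is the function field of a compact Riemann surface $Y$, and there are holomorphic maps $\pi_j:\hat X_j\to Y$ with $\alpha_j=\pi_j^*(df/f')$. The form $df/f'$ has a pole, of some order $m\ge1$, at $\pi_j(\infty)$. At a point above it with ramification index $e$, the pull-back has a pole of order $e(m-1)+1$. Hence $\infty$ is the only such point, and $e=1$ there. So $\pi_j$ has degree one, and $\CC(f,f')$ is the whole field.
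\end{proof}

\section{The potential}\label{sec:pot}

The map $\Theta$ is a diffeomorphism $X_1\to X_2$ which is the identity to infinite order at the boundary. It satisfies $\Theta^*g_2=cg_1$, with $c-1$ rapidly decreasing. Replace $(X_2,g_2,V_2)$ by $(X_1,g_1,1-c(1-\Theta^*V_2))$. This changes neither the solutions nor the scattering matrix. So we may assume that there is one surface $(X,g)$, and that $W=V_1-V_2\in\dCinf(X)$. It remains to prove that $W=0$.

The weights $\phi^\theta$ are now common to the two operators. We use the whole circle of weights to show that $T$ is a local operator on $\Omega$. Fix $p\in\Omega$ and a value of $K$ that serves for both potentials. In this section, exponents denoted by $C$ do not depend on $p$. Write
\[
e_\theta=\exp\big(\phi^\theta-\phi^\theta(p)\big),
\]
and let $\beta_R$ be a standard mollifier of radius $1/k$ at $p$.

\begin{lemma}\label{lem:family}
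For large $R$ there are solutions of $\cH_2u^\theta=\beta_R$ which are $\mathcal C^1$ in $\theta\in\RR/2\pi\ZZ$, with values in a polynomially weighted $L^2$ space, and which satisfy
\[
\|r^{-C}e_\theta u^\theta\|+\|r^{-C}e_\theta\,\pa_\theta u^\theta\|\le R^C .
\]
\end{lemma}

\begin{proof}
Fix $\theta_0$, and let $\mathcal B$ be the space with norm $\|r^2\ww^{-1}e_{\theta_0}f\|$. By \eqref{eq:solve}, $\cH_2$ has a right inverse with $\|\ww^{-1}e_{\theta_0}Gf\|\le C\|f\|_{\mathcal B}$. Since $|\nabla\phi^{\theta_0}|\le R^C$, interior elliptic estimates give
\[
\|r^{-C}e_{\theta_0}\nabla^mGf\|\le R^C\|f\|_{\mathcal B},\qquad m\le2 .
\]

Put $\cH^\delta=D_{-\delta}^*\cH_2D_\delta^*$. Near infinity $D_\delta$ is an isometry of $g_0$. So each $\delta$-derivative of $\cH^\delta$ is the sum of a potential which is $O(r^{-2})$ and a second order operator with rapidly decreasing coefficients. Hence $(\cH^\delta-\cH_2)G$ is a $\mathcal C^1$ family of bounded operators on $\mathcal B$. It vanishes at $\delta=0$, and its derivative has norm at most $R^C$. For a large fixed $A$ and $|\delta|\le R^{-A}$ we may therefore define
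\[
u^{\theta_0+\delta}=D_\delta^*\,G\big(1+(\cH^\delta-\cH_2)G\big)^{-1}D_{-\delta}^*\beta_R .
\]
This solves the equation. By Lemma~\ref{lem:weight}, $e_{\theta_0}\circ D_\delta\asymp e_{\theta_0+\delta}$, so the required bounds hold on this interval. Finally, patch $O(R^A)$ such families by a partition of unity in $\theta$.
\end{proof}

\begin{prop}\label{prop:local}
There is an integer $m$ such that, for every $p\in\Omega$ and every $u\in\cN_1$ vanishing to order $m$ at $p$, we have $Tu(p)=0$.
\end{prop}

\begin{proof}
Put $f^\theta=Wu^\theta$. By elliptic regularity this is a $\mathcal C^1$ family in $\dCinf(X)$. For $u\in\cN_1$ we have $Tu-u\in\dCinf(X)$ and $\cH_2(Tu-u)=Wu$. Hence
\begin{equation}\label{eq:rep}
\int f^\theta u\,dg=\int\beta_R\,(Tu-u)\,dg .
\end{equation}
The right side does not depend on $\theta$. By Lemma~\ref{lem:ann}, $f^\theta-f^0=\cH_1v^\theta$ for a periodic $\mathcal C^1$ family $v^\theta\in\dCinf(X)$. Apply \eqref{eq:carl}, for $\cH_1$, to $\pa_\theta v^\theta$. Since $W$ is rapidly decreasing, Lemma~\ref{lem:family} and interior elliptic estimates give
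\begin{equation}\label{eq:fv}
\big\|r^{-C}e_\theta\big(|f^\theta|+|\pa_\theta v^\theta|+|\nabla\pa_\theta v^\theta|\big)\big\|\le R^C .
\end{equation}

We now patch the $f^\theta$ together, using each one where its weight is favourable. Take finitely many angles $\theta_j$ and a smooth partition of unity $\tilde\kappa_j$ on $\CC$. Outside the unit disc we require $\tilde\kappa_j$ to be homogeneous of degree zero and supported where $|\arg(e^{i\theta_j}\,\cdot\,)|\le c_0$. Put $\kappa_j=\tilde\kappa_j(kw_p)$ and
\[
f^*=f^0+\cH_1\sum_j\kappa_jv^{\theta_j}
=\sum_j\kappa_jf^{\theta_j}+\sum_{j,n}\kappa_n[\cH_1,\kappa_j]\big(v^{\theta_j}-v^{\theta_n}\big).
\]
The first expression shows that \eqref{eq:rep} holds with $f^*$ in place of $f^\theta$. In the second, write $v^{\theta_j}-v^{\theta_n}$ as the integral of $\pa_\theta v^\theta$ over a shortest arc from $\theta_n$ to $\theta_j$. On $\supp\kappa_j\cap\supp\kappa_n$, inequality \eqref{eq:pos} holds for every $\theta$ in this arc. So \eqref{eq:fv} gives
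\[
\big\|r^{-C}(1+|w_p|)^{ck}f^*\big\|\le R^C .
\]

If $u\in\cN_1$ vanishes to order $m$ at $p$, then $|u|\lesssim|w_p|^m$ on $X^\circ$. Also $r\lesssim(1+|w_p|)^{1+\gamma}$. It follows that
\[
\Big|\int\beta_R(Tu-u)\,dg\Big|=\Big|\int f^*u\,dg\Big|\lesssim R^Ck^{-m}.
\]
Take $m>C/\gamma$ and let $R\to\infty$.
\end{proof}

\begin{thm}\label{thm:flat}
The Main Results hold in case {\rm(2)}.
\end{thm}

\begin{proof}
Work in a local holomorphic coordinate on $\Omega$. By the equation $\cH_1u=0$, the jet of $u\in\cN_1$ at $p$ is determined by the numbers $u(p)$, $\pa^ju(p)$ and $\bar\pa^ju(p)$, $j\ge1$. These functionals are linearly independent on $\cN_1$. Indeed, a relation among them is a distribution supported at $p$ which annihilates $\cN_1$. By Lemma~\ref{lem:ann} it equals $\cH_1v$, with $v$ supported at $p$. Its highest order part is then divisible by $\pa\bar\pa$, which is impossible unless it is zero.

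By Proposition~\ref{prop:local}, and since $T$ commutes with conjugation, we have on $\Omega$
\[
Tu=a_0u+\sum_{j=1}^m\big(a_j\pa^ju+\bar a_j\bar\pa^ju\big).
\]
The coefficients are smooth, by the independence just proved. The same holds for $T^{-1}$, with coefficients $a_j'$. On an open dense subset of $\Omega$ the orders $n,n'$ of the two operators are locally constant, and $a_na'_{n'}\ne0$. This product is the coefficient of $\pa^{n+n'}u$ in $T^{-1}Tu=u$. Hence $n=n'=0$, and $Tu=a_0u$ on $\Omega$.

The first order terms in $\cH_2(a_0u)=0$ show that $a_0$ is constant. Since $Tu-u$ is rapidly decreasing, $a_0=1$. Thus $Tu=u$ on $\Omega$, and so $W=0$ on $\Omega$.

Choose a large $r_0$ such that $1$ is not a Dirichlet eigenvalue of $H_1$ or $H_2$ on $X'=\{r\le r_0\}$. This is possible by strict domain monotonicity. For $u\in\cN_1$, the solutions $u$ and $Tu$ have the same Cauchy data on $\pa X'$. Their boundary values are dense in $H^{1/2}(\pa X')$. To see this, regard an annihilating element of $H^{-1/2}(\pa X')$ as a distribution on $X^\circ$. By Lemma~\ref{lem:ann} it is $\cH_1v$, where $v\in H^1$ vanishes outside $X'$. Then $v$ solves the homogeneous Dirichlet problem on $X'$, so it is zero.

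The two operators therefore have the same Dirichlet-to-Neumann map on $X'$. By \cite[Theorem~1.1]{GT}, two smooth real potentials on a compact Riemann surface with boundary which have the same Cauchy data are equal. Hence $W=0$. In the original notation this is \eqref{eq:gauge}.

If $V_1=V_2=0$, then \eqref{eq:gauge} gives $c=1$. If the two scattering surfaces are the same, then $\Theta$ is an automorphism of $\hat X$ with the Taylor series of the identity at $\infty$. So it is the identity, $c=1$, and $V_1=V_2$.
\end{proof}

\section{The Taylor series at the boundary}\label{sec:taylor}

We now allow arbitrary scattering metrics, and we use two published results. By Melrose and Zworski \cite{MZ}, $S(1)$ is an elliptic Fourier integral operator of order zero, associated with the translations $y\mapsto y\pm\pi$. Modulo smoothing operators it depends only on the Taylor series of $g$ and $V$ at $\pa X$. By Joshi and S\'a Barreto \cite{JS1} (see also \cite[Theorem~1.1]{JS2}), if the metrics agree and $V_1-V_2=x^mb(y)+O(x^{m+1})$ with $m\ge2$, then $S_1(1)-S_2(1)$ has order $1-m$. Its principal symbol determines the integrals
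\begin{equation}\label{eq:xray}
\int_0^\pi b(y+\varsigma)(\sin\varsigma)^{m'}d\varsigma,\qquad y\in\pa X,
\end{equation}
where $m'$ is a nonnegative integer depending only on $m$.

\begin{thm}\label{thm:irr}
The Main Results hold in case {\rm(1)}.
\end{thm}

\begin{proof}
The nonzero Fourier frequencies $2\pi n/L$ on $\pa X$ are irrational. We use this to put each metric in a normal form. For tensors, $O(x^m)$ means $x^m$ times a combination of $dr^2$, $r\,dr\,dy$ and $r^2dy^2$ with coefficients smooth in $(x,y)$.

In collar coordinates,
\[
g=g_0+2a(y)r\,dy^2+2b(y)\,dr\,dy+O(x^2).
\]
If $\tilde r=r+f(y)$ and $\tilde y=y+e(y)/r$, then
\[
d\tilde r^2+\tilde r^2d\tilde y^2=g_0+2(f+e')r\,dy^2+2(f'-e)\,dr\,dy+O(x^2).
\]
Solve $f''+f=a+b'$ and put $e=f'-b$. In the new coordinates $g=g_0+O(x^2)$.

Next, let $z=re^{iy}$ locally. For $m\ge2$, the substitution $z\mapsto z(1+r^{-m}v(y))$, with $v$ complex valued, changes $g$ by $O(x^m)$. It changes the trace-free part at order $x^m$ by an amount proportional to $iv'-mv$. The operator $i\pa_y-m$ is invertible on $\Cinf(\pa X)$, so the trace-free part can be removed at each order. By Borel's lemma, there are coordinates in which $g=c\,g_0$ modulo rapidly decreasing terms, with $c\in1+x^2\Cinf(X)$ positive. These later substitutions change $r$ only by $O(1/r)$. Now replace $g$ by $g/c$, and $V$ by $1-c(1-V)\in x^2\Cinf(X)$. This does not change the solutions.

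Do this on both surfaces, with functions $f_1$ and $f_2$ in the first step. By \eqref{eq:exp}, the new scattering matrices are $\tilde S_j=e^{-if_j}S_j(1)e^{-if_j}$. So $\tilde S_1=e^{-if}\tilde S_2e^{-if}$, where $f=f_1-f_2$. The new metrics have the same Taylor series, so $\tilde S_1-\tilde S_2$ has order $-1$. Comparing principal symbols gives $f(y)+f(y+\pi)\in2\pi\ZZ$ for all $y$. Taking Fourier coefficients shows that $f$ is a constant in $\pi\ZZ$. Therefore $\tilde S_1=\tilde S_2$.

Suppose that the new potentials first differ at order $x^m$, with coefficient $b$. Then \eqref{eq:xray} vanishes for all $y$. But
\[
\int_0^\pi e^{i\alpha\varsigma}(\sin\varsigma)^{m'}d\varsigma
=\frac{2^{-m'}\pi\,m'!\,e^{i\pi\alpha/2}}{\Gamma\big(1+\frac{m'+\alpha}2\big)\,\Gamma\big(1+\frac{m'-\alpha}2\big)},
\]
with $\Gamma$ here denoting Euler's function, and this is nonzero when $\alpha$ is zero or irrational. So $b=0$. Thus the new potentials agree to infinite order, and Theorem~\ref{thm:flat} applies. Relation \eqref{eq:gauge} is preserved when the conformal changes are undone. If the two scattering surfaces are the same, we use the same normal form for both, and obtain $V_1=V_2$.
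\end{proof}

\begin{rem}
Irrationality was used only in this section, and the inequality $L>2\pi$ only in the earlier ones. That inequality enters through $\omega=\gamma\log\zeta$. As $\zeta$ goes once round the disc, the direction $\vartheta$ of $\nabla\phi$ turns through $2\pi\gamma=L-2\pi$. In the Euclidean plane this angle is zero, and the construction collapses.
\end{rem}

\end{document}
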